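# Doubly robust inference for longitudinal regimes with limited resources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hospitals and waiting lists allocate scarce treatments repeatedly, and each decision depends on the histories of all competing patients. Standard weighting methods for such regimes have a cost that is exponential in the number of patients. We show that this cost is avoidable. The value of any longitudinal regime for $m$ patients can be estimated from a single cluster of $n$ patients whose own allocation mechanism is unknown and dependent. Under patient-level bounds on the weights and working models, the error is of order $\sigma\sqrt m\,(n^{-1/2}+\varepsilon)$, provided that $m(1/n+\varepsilon^2)$ is below a constant. Here $\sigma$ is the standard deviation of the cluster outcome and $\varepsilon$ is a product of two nuisance errors. The constants do not depend on the regime, on $m$, or on the number of covariate values. A lower bound shows that the rate is optimal. We also obtain asymptotic linearity for $m=o(n)$, regret bounds for learning regimes, and root-$n$ estimation of priority rules at every cluster size. A second estimator, which models only the allocation, needs no working model for patient histories.

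## 1. Introduction

Consider an intensive care unit that decides each morning which of its $m$ patients receive its ventilators. A patient's treatment on Tuesday depends on how the others responded on Monday, and hence on who was treated on Monday. Each outcome is therefore a function of all $m$ histories, even when treating one patient has no biological effect on another. A policy-maker wants to evaluate a proposed triage rule, and has data on one group of $n$ patients who competed under a different rule.

Sarvet, Laurendeau and Stensrud (2024) introduced *cluster regimes* for such problems. They argued that constraints imposed in expectation on independent patients (Luedtke and van der Laan, 2016) describe neither the rule nor the data. For one decision time, they identified the effects of cluster regimes and derived their large-cluster limits. They also gave consistent estimators for fixed $m$ and a fixed discrete covariate space. They left the longitudinal setting open.

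That setting raises a new difficulty. With one decision time, a patient's competitors matter only through baseline covariates, which are always observed. With several decision times, they matter through counterfactual responses, so all $m$ patients must be adjusted for at once. Applying sequential doubly robust methods (Bang and Robins, 2005; Jiang and Li, 2016) to the cluster as a single unit multiplies $m$ individual weights. It also calls for many independent clusters.

Existing alternatives restrict the problem. Network methods limit the dependence between individuals (van der Laan, 2014). Boehmer et al. (2024) prove guarantees for one round of index-based allocation, and examine several rounds empirically. Lee et al. (2026) use data from priority queues to estimate individual-level treatment effects. Wu et al. (2026) obtain polynomial sample complexity for finite weakly coupled decision processes, given a simulator of transitions. Praharaj et al. (2026) evaluate adaptive bandit algorithms with fitted reward models. Replay methods use known assignment probabilities, and finish one patient before starting the next (Li et al., 2011; Dudík et al., 2014; Mandel et al., 2016). Closest to our estimator, Kallus and Zhou (2022) insert single-step doubly robust estimates into a Markov model for the stock of a resource.

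We give a theory for arbitrary longitudinal cluster regimes. We split the observed patients into $m$ blocks, compute a conventional doubly robust estimate of one patient's counterfactual laws in each block, and insert these estimates into the cluster g-formula. Theorem 1 bounds the error by a constant multiple of
$$\sigma\sqrt m\,(n^{-1/2}+\varepsilon),$$
and Theorem 2 shows that this rate cannot be improved. The regime need not be smooth or Markov, and need not have a large-cluster limit. When $\sigma$ is of order $m^{-1/2}$, the rate is the familiar one for an individualized regime.

The estimator is a multi-sample U-statistic of order $m$. Doubly robust U-statistics of fixed order are known (Mao, 2018; Escanciano and Terschuur, 2022), as are U-statistics of growing order for fully observed independent data (Peng et al., 2022). Here the order may be proportional to $n$, the blocks are biased, and competition destroys the orthogonality in the decomposition of Hoeffding (1948). Our proof replaces orthogonality with a tensor product of positive semidefinite supermartingales.

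## 2. Longitudinal regimes under resource limitations

### 2.1 Data structure

For patients $i=1,\dots,n$ we observe
$$L_{i0},\ A_{i1},\ L_{i1},\ \dots,\ A_{iT},\ L_{iT},$$
where $A_{it}$ is a treatment and $L_{it}$ contains covariates and outcomes. Let $H_{it}$ be the patient's record through $L_{it}$, and let $\bar A_{it}=(A_{i1},\dots,A_{it})$. All variables take finitely many values. None of our upper bounds depends on the number of values of $L_{it}$.

Let $X_{it}=x_t(H_{it})$ contain the variables that the regime or the outcome of interest uses, and write $\bar X_{it}=(X_{i0},\dots,X_{it})$. For example, $X_{it}$ may be a severity score and vital status, while $L_{it}$ contains all confounders. The choice $X_{it}=L_{it}$ is allowed.

Fix a nonempty set of admissible treatment sequences of length $T$. Let $\mathcal V$ consist of these sequences and their prefixes, including the empty sequence, and put $J=|\mathcal V|$. We write $v\succeq u$ when $u$ is a prefix of $v$, and $v\succ u$ when it is a proper prefix. Sums and maxima over $v$ are restricted to $\mathcal V$.

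### 2.2 Cluster regimes

**Definition 1 (Longitudinal cluster regime).** A regime $G$ for $m$ patients is a known, possibly randomized procedure. It first sees their baseline variables $X_0$. It then repeatedly selects a patient, assigns her next treatment, and sees her next value of $X$, until each patient has received an admissible sequence of length $T$. Every choice may depend on everything seen so far.

This class contains waiting lists, reusable beds, discharge rules and allocation algorithms that learn from earlier outcomes. Resource constraints are part of the procedure.

Let $\mathbf x=(x_1,\dots,x_m)$ list the patients' paths of $X$, and let $\mathbf v=(v_1,\dots,v_m)$ list their treatment sequences. Let $g(\mathbf x,\mathbf v)$ be the probability that $G$ assigns $\mathbf v$ when the responses are read from the fixed list $\mathbf x$. For a known real function $f(\mathbf x,\mathbf v)$, define
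$$\psi=\mathbb E_G[f],\qquad \sigma^2=\operatorname{Var}_G(f).$$
For example, $f$ may be the proportion surviving, or the indicator that at least a given number survive.

## 3. Identifying longitudinal estimands

### 3.1 Structural conditions

List the observed variables in a fixed order that respects each patient's time order. Simultaneous treatments may be listed in any order. Let $\mathcal F_s$ be generated by the first $s$ variables.

- **A1. Noninterference given treatment:** A patient's potential history depends only on her own treatments, and her record agrees with the potential history under the treatments received. The collections of potential histories are iid across patients, with the same law in the observed and target clusters.
- **A2. Sequential exchangeability:** Given all earlier variables, $A_{it}$ is independent of the potential histories of the observed patients.

### 3.2 Remarks on conditions

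These are longitudinal counterparts of the conditions of Sarvet et al. (2024). The assignment probability
$$p_{it}(a)=\mathbb P(A_{it}=a\mid\text{all earlier variables})$$
may depend arbitrarily on other patients. It may be zero when a resource is exhausted.

Given the potential histories, the probability of an observed past is a product of assignment probabilities and of indicators that each patient agrees with her own record. Consequently,
$$L_{it}\mid\text{all earlier variables}\ \sim\ Q_t(\,\cdot\mid H_{i,t-1},A_{it}), \tag{1}$$
where $Q_t$ is the transition law of the potential histories and $Q_0$ is the baseline law. This is the only consequence for the observed data that we use.

### 3.3 Identification results

Let $P^v$ be the law of $\bar X_{|v|}$ under the static sequence $v$. It is given by the g-formula of Robins (1986) in the kernels $Q_t$. For $v\succeq\bar A_{it}$, let $\nu^v_{it}$ be the corresponding conditional law given $H_{it}$. Set $\nu^v_{i,-1}=P^v$.

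Call a family of signed measures $\mu=(\mu^v)_{v\in\mathcal V}$ *coherent* if $\mu^\emptyset$ has total mass one and summing $\mu^{(v,a)}$ over its last coordinate gives $\mu^v$. The family $P=(P^v)$ is coherent. Define the *cluster g-formula*
$$\Psi(\mu_1,\dots,\mu_m)=\sum_{\mathbf x,\mathbf v}f(\mathbf x,\mathbf v)\,g(\mathbf x,\mathbf v)\prod_{j=1}^m\mu_j^{v_j}(x_j). \tag{2}$$

**Proposition 1.** Under A1, $\psi=\Psi(P,\dots,P)$.

Thus $\psi$ is identified whenever one patient's laws under the admissible static sequences are identified. All proofs are in the Appendix.

## 4. Inference

### 4.1 A doubly robust estimator

For each $A_{it}$, the analyst specifies two objects. They may be fitted by any method to the variables that precede $A_{it}$, or to independent external data on which we condition.

The first is a probability distribution $\hat p_{it}$, which estimates $p_{it}$. It defines the weights
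$$w_{i0}=1,\qquad w_{it}=\frac{I(\bar A_{it}\in\mathcal V)}{\prod_{u\le t}\hat p_{iu}(A_{iu})},$$
where $w_{it}=0$ if the numerator is zero.

The second is a family of *working laws* $\hat\nu^v_{i,t-1}$, $v\succeq\bar A_{i,t-1}$, which estimate $\nu^v_{i,t-1}$. These are probability laws, and $\hat\nu^{(v,a)}_{i,t-1}$ has marginal $\hat\nu^v_{i,t-1}$. For every $t$, the law $\hat\nu^v_{it}$ with $v=\bar A_{it}$ is the point mass at $\bar X_{it}$.

The usual augmented weighting estimate of $P^v$ from patient $i$ is the signed measure
$$\hat\mu_i^v=\hat\nu^v_{i0}+\sum_{t=1}^{|v|}I(v\succeq\bar A_{it})\,w_{it}\,(\hat\nu^v_{it}-\hat\nu^v_{i,t-1}). \tag{3}$$
This family is coherent, because the last term vanishes when summed over the last coordinate.

Fix $m$ disjoint blocks of $\lfloor n/m\rfloor$ patients. Let $\bar\mu_j$ be the average of $\hat\mu_i$ over block $j$, and define
$$\hat\psi=\Psi(\bar\mu_1,\dots,\bar\mu_m). \tag{4}$$
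Patients in different blocks may have competed for the same resources.

### 4.2 Finite-sample error

Write $\chi^2(\hat\nu\|\nu)=\sum_x\{\hat\nu(x)-\nu(x)\}^2/\nu(x)$, and define
$$\rho_{it}=\max_{a:\,(\bar A_{i,t-1},a)\in\mathcal V}\Big|\frac{p_{it}(a)}{\hat p_{it}(a)}-1\Big|,\qquad 
\chi_{it}^2=\max_{v\succ\bar A_{i,t-1}}\chi^2(\hat\nu^v_{i,t-1}\,\|\,\nu^v_{i,t-1}).$$
Empty maxima are zero. The realized product error is
$$\mathcal E_n^2=\frac1n\sum_{i=1}^n\sum_{t=1}^T\rho_{it}^2\,\chi_{it}^2 .$$

- **B1. Bounded individual weights:** For every possible past, $w_{i,t-1}/\hat p_{it}(a)\le W$ whenever $(\bar A_{i,t-1},a)\in\mathcal V$.
- **B2. Bounded working error:** Almost surely $\chi_{it}^2\le\Gamma$ for all $i,t$, where $\Gamma\ge1$.

Put $K=(4T+2)JW^2$. For an integer $r\ge1$ and a number $\varepsilon\ge0$, let
$$\eta_r=Km\Big(\frac{r\Gamma}{n}+\varepsilon^2\Big).$$

**Theorem 1 (Double robustness for every cluster regime).** Assume A1, A2, B1 and B2. For every $G$, $f$ and $\varepsilon$ with $\eta_1\le1$,
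$$\mathbb E\big[(\hat\psi-\psi)^2\,I(\mathcal E_n\le\varepsilon)\big]\ \le\ eK\,\sigma^2\,m\Big(\frac{\Gamma}{n}+\varepsilon^2\Big).$$

In particular, suppose that at each decision either the assignment probabilities or the working laws are correct. Then $\mathcal E_n=0$, and the mean squared error is at most $eK\Gamma\sigma^2m/n$. Up to a constant, this is the error of a trial that implements $G$ in $n/m$ independent clusters and averages their outcomes.

### 4.3 Remarks on the nuisance conditions

Both conditions concern one patient at a time. If treatments were drawn from $\hat p$, the mean of $w_{it}$ would be the number of sequences of length $t$ in $\mathcal V$. Hence $J\le1+TW$, and $K$ is polynomial in $T$ and $W$.

Condition B1 restricts only the fitted probabilities. Failures of positivity in the true mechanism enter through $\mathcal E_n$. For example, suppose that $T=1$, that exactly $\kappa$ patients are treated by lottery, and that $\hat p_{i1}(1)=\kappa/n$. The last assignment is deterministic given the others. Nevertheless, the hypergeometric variance gives $\mathbb E\rho_{i1}^2\le W/(n-i+1)$, so $\mathbb E\mathcal E_n^2\le\Gamma W(1+\log n)/n$.

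Condition B2 concerns only future values of $X$. No law is fitted for baseline variables, or for confounders outside $X$. The condition holds with $\Gamma=1/c$ if the working laws are supported on paths with true conditional probability at least $c$. Such laws could come from a pre-crisis cohort and be substantially wrong. Condition B2 is more restrictive when the time-varying part of $X$ is rich; Section 4.6 addresses that case.

### 4.4 Optimality

Take $T=1$ with binary treatment. Let $X_0$ be constant and let $X_1=Y$ indicate survival. For odd $\kappa\le m$, let $G$ treat $\kappa$ patients by lottery, and let $f$ indicate that most of them survive. Take $\hat p$ and the working laws to be fair coins.

**Theorem 2 (Lower bound).** There is a universal $c>0$ such that, for all $n$, $m$, odd $\kappa\le m$ and $\varepsilon\ge0$, there is a finite baseline covariate space on which
$$\inf_{\tilde\psi}\ \sup\ \mathbb E(\tilde\psi-\psi)^2\ \ge\ c\,\min\Big\{1,\ \kappa\Big(\frac1n+\varepsilon^2\Big)\Big\}.$$
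The infimum is over all estimators. The supremum is over iid laws satisfying A1 and A2 for which $\chi_{i1}\le1$ and $\mathcal E_n\le\varepsilon$ almost surely.

Taking $\kappa$ proportional to $m$ and rescaling $f$ shows that the dependence on $m,n,\varepsilon$ and $\sigma$ in Theorem 1 is optimal in the worst case. We do not claim that the dependence on $T,W$ and $\Gamma$ is optimal.

### 4.5 Asymptotic linearity and efficiency

Suppose that $G$ and $f$ are invariant under relabelling of patients. Write $\mu(\varphi)$ for the integral of $\varphi$ against $\mu$. By Lemma 1 in the Appendix, there are functions $\varphi_v$ with $P^v$-mean zero given the earlier coordinates such that
$$\Psi(\mu,P,\dots,P)-\psi=\sum_v\mu^v(\varphi_v)$$
for all coherent $\mu$ with $\mu^v\ll P^v$. Define
$$D_i=\sum_{t=0}^TD_{it},\qquad D_{it}=m\,w_{it}\sum_{v\succeq\bar A_{it}}(\nu^v_{it}-\nu^v_{i,t-1})(\varphi_v).$$

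**Theorem 3 (Growing clusters).** Consider a sequence of such problems satisfying A1, A2 and B1, with $T,J,W$ fixed. Everything else may vary with $n$. Suppose that $m/n\to0$, that $\sqrt n\,\mathcal E_n\to0$ in probability, and that all $\chi_{it}$ are bounded by constants tending to zero. Then
$$\sqrt n(\hat\psi-\psi)=\frac1{\sqrt n}\sum_{i=1}^nD_i+o_{\mathbb P}(\sigma\sqrt m). \tag{5}$$
Moreover:

1. Suppose that, for constants $\tau_n>0$,
$$\frac1{n\tau_n^2}\sum_{i,t}\mathbb E[D_{it}^2\mid\text{variables before }L_{it}]\to1$$
in probability, that $\sigma\sqrt m=O(\tau_n)$, and that $m\max_v\|\varphi_v\|_\infty=o(\tau_n\sqrt n)$. Then $\sqrt n(\hat\psi-\psi)/\tau_n$ converges in distribution to $N(0,1)$.
2. Suppose that the observed allocation depends only on a patient's own history, in the same way for all patients, and that all $\rho_{it}$ are bounded by constants tending to zero. Then (5) holds with $D_i$ replaced by the nonparametric efficient influence function of $\psi$.

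Confidence intervals do not require an estimate of $\varphi$. Apply (4) to $r\ge2$ equal batches of patients, with $r$ fixed. If each batch satisfies the conditions of part 1 with a common $\tau_n$, the usual $t_{r-1}$ interval from the batch estimates is asymptotically exact.

### 4.6 Inference without working laws

Say that $G$ *operates in rounds* if its time-$t$ treatments use values of $X$ only up to time $t-1$. Say that the data are *recorded in rounds* if every $L_{j,t-1}$ precedes every $A_{it}$.

**Theorem 4.** Assume A1, A2 and B1. Suppose that $G$ operates in rounds, that the data are recorded in rounds, that $0\le f\le1$, and that $n\ge2mW$. There is an estimator $\check\psi$, using no working laws, such that
$$\mathbb E(\check\psi-\psi)^2\le\frac{4mW}{n}\Big\{\log4+\sum_{i,t}\mathbb E\,\mathrm{KL}(p_{it}\|\hat p_{it})\Big\}.$$

With known assignment probabilities, a sample size linear in $m$ therefore suffices under no restriction on the patient kernels. The horizon enters only through $W$.

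## 5. Optimal regimes and large-cluster estimands

### 5.1 Learning a regime

Form $r$ disjoint batches, each with $m$ blocks of $\lfloor n/(rm)\rfloor$ patients. Let $\tilde\psi_G$ be a median of the $r$ estimates (4). The usual median-of-means bound (Nemirovski and Yudin, 1983) remains valid although the batches are dependent.

**Proposition 2 (Deviation and regret).** Assume A1, A2, B1, B2 and $\eta_r\le1$. Then
$$\mathbb P\big(|\tilde\psi_G-\psi_G|>15\sigma_G\sqrt{\eta_r},\ \mathcal E_n\le\varepsilon\big)\le e^{-r}.$$
For a finite class $\mathcal G$ of regimes and $\alpha\in(0,1)$, take $r=\lceil\log(|\mathcal G|/\alpha)\rceil$ and let $\hat G$ maximize $\tilde\psi_G$. With probability at least $1-\alpha-\mathbb P(\mathcal E_n>\varepsilon)$,
$$\max_{G\in\mathcal G}\psi_G-\psi_{\hat G}\le30\max_{G\in\mathcal G}\sigma_G\,\sqrt{Km\,(r\Gamma/n+\varepsilon^2)}.$$

### 5.2 Priority rules

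Let treatment be binary. A *priority rule* gives each patient a score $\Lambda_t(\bar X_{t-1},\bar A_{t-1})$ at time $t$, and patients with positive scores are eligible. The rule treats the $\lfloor\kappa_tm\rfloor$ highest-scoring eligible patients, or all of them if there are fewer. Ties are broken by a fresh lottery. Treatment may be withdrawn and reassigned.

Let $f$ be the cluster average of an individual outcome in $[0,1]$, and let $\psi_m$ be its mean at cluster size $m$. Take $\mathcal V$ to contain every sequence that the rule can assign at any size.

**Proposition 3 (Every cluster size).** The limit $\psi_\infty=\lim_m\psi_m$ exists. Assume A1, A2, B1 and B2, and suppose that $\gamma=K(\Gamma/n+\varepsilon^2)\le1$. For $m\in\{1,2,\dots,\infty\}$, let $\hat\psi$ be the estimator (4) for cluster size $\min(m,\lfloor1/\gamma\rfloor)$. Then
$$\mathbb E\big[(\hat\psi-\psi_m)^2I(\mathcal E_n\le\varepsilon)\big]\le88\cdot4^T\,K\Big(\frac\Gamma n+\varepsilon^2\Big).$$
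For fixed $T$, the estimator can be computed from the arrays (3) in a number of operations polynomial in $n$ and in the number of paths of $X$.

This covers the observed size $m=n$ and the large-cluster limit. No margin or smoothness condition is imposed on the scores.

## 6. Future directions

Several questions remain. For a general regime, both estimators may take exponential time. We do not know whether the product rate of Theorem 1 can be attained without B2. The efficiency statement in Theorem 3 is limited to independently allocated data. Finally, A1 excludes direct effects of crowding or contagion, which would require further structure.

# Appendix: Proofs of main results

## A.1 Identification results

**Proof of Proposition 1.** Condition on the potential histories. The regime produces $(\mathbf x,\mathbf v)$ with probability $g(\mathbf x,\mathbf v)$ if each patient $j$ has path $x_j$ under $v_j$, and with probability zero otherwise. By A1, that condition has probability $\prod_jP^{v_j}(x_j)$. ∎

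We next represent $\Psi$ by a tensor whose norm is at most $\sigma$.

Let $\mathcal H_v\subset L^2(P^v)$ consist of the functions with mean zero given all coordinates but the last. For $v=\emptyset$, these are the functions with mean zero. Set
$$\mathcal H_0=\bigoplus_v\mathcal H_v,\qquad \mathcal H=\mathbb R\mathbf 1\oplus\mathcal H_0,$$
where $\mathbf 1$ is a unit vector. These spaces are finite-dimensional. Any $F\in\mathcal H^{\otimes M}$ has an orthogonal decomposition $F=\sum_{U\subseteq\{1,\dots,M\}}F_U$, where $F_U$ has factors in $\mathcal H_0$ at the positions in $U$ and the factor $\mathbf 1$ elsewhere.

Let $v^-$ be $v$ without its last entry. For coherent $\mu$ with $\mu^v\ll P^v$, define
$$z(\mu)=\mathbf 1+\Big(\frac{d\mu^v}{dP^v}-\frac{d\mu^{v^-}}{dP^{v^-}}\Big)_{v\in\mathcal V},$$
where the subtracted density is $1$ for $v=\emptyset$. Coherence places the $v$th component in $\mathcal H_v$. For $\varphi\in\mathcal H_0$,
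$$\langle z(\mu),\varphi\rangle=\sum_v\mu^v(\varphi_v). \tag{6}$$

**Lemma 1.** There is $F\in\mathcal H^{\otimes m}$ with $F_\emptyset=0$ and $\|F\|\le\sigma$ such that, for all such families,
$$\Psi(\mu_1,\dots,\mu_m)-\psi=\langle F,\ z(\mu_1)\otimes\dots\otimes z(\mu_m)\rangle .$$

*Proof.* Construct a random tree $Z=(Z^v)_{v\in\mathcal V}$ as follows. Draw $Z^\emptyset$ from $P^\emptyset$. Extend $Z^{v^-}$ to $Z^v$ by drawing the last coordinate from its conditional law under $P^v$, with fresh randomness for each $v$. Then $Z^v\sim P^v$. This tree is an auxiliary construction, and imposes no assumption on the joint law of potential outcomes.

Define
$$\iota(c\mathbf 1+\varphi)=c+\sum_v\varphi_v(Z^v).$$
The term $\varphi_u(Z^u)$ has mean zero given all $Z^v$ with $v\not\succeq u$. The terms are therefore orthogonal, and $\iota$ is an isometry into $L^2$ of the tree. For the same reason,
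$$\mathbb E\big[I(Z^v=x)\,\iota z(\mu)\big]=\mu^v(x). \tag{7}$$
Indeed, terms whose index is not a prefix of $v$ contribute zero, and the remaining terms telescope to $d\mu^v/dP^v$.

Run $G$ on $m$ independent trees $Z_1,\dots,Z_m$. By the proof of Proposition 1, $f$ has its target law. Put
$$\Phi=\mathbb E[f-\psi\mid Z_1,\dots,Z_m]=\sum_{\mathbf x,\mathbf v}\{f(\mathbf x,\mathbf v)-\psi\}\,g(\mathbf x,\mathbf v)\prod_jI(Z_j^{v_j}=x_j).$$
Then $\mathbb E\Phi=0$ and $\|\Phi\|_2\le\sigma$. By (7),
$$\mathbb E\Big[\Phi\prod_j\{\iota z(\mu_j)\}(Z_j)\Big]=\sum_{\mathbf x,\mathbf v}(f-\psi)\,g\prod_j\mu_j^{v_j}(x_j).$$
The same calculation with $1$ in place of $f-\psi$ gives $\sum g\prod_j\mu_j^{v_j}(x_j)=1$. The right side is therefore $\Psi(\mu_1,\dots,\mu_m)-\psi$. Take $F=(\iota^{\otimes m})^*\Phi$, and use that the adjoint of an isometry is a contraction. ∎

## A.2 Finite-sample inference

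For a vector $y$, let $yy^*$ be the operator with quadratic form $\varphi\mapsto\langle y,\varphi\rangle^2$. Inequalities between operators refer to their quadratic forms. Operators on $\mathcal H_0$ are extended by zero to $\mathcal H$, and $\Pi$ is the projection onto $\mathcal H_0$. Put $\beta=JW^2$.

Each patient owns $2T+1$ steps of the filtration, one for each of her variables. Almost surely $\nu^v_{it}\ll P^v$, because an observed history has positive probability under the kernels $Q_t$. Condition B2 then gives $\hat\mu_i^v\ll P^v$, so Lemma 1 applies to (4).

**Lemma 2.** There are $\mathcal F_s$-measurable vectors $\Delta_s\in\mathcal H_0$ such that
$$z(\hat\mu_i)=\mathbf 1+\sum_{s\text{ owned by }i}\Delta_s .$$
There are also adapted positive semidefinite operators $R_i(s)$ that change only at steps owned by $i$, with $R_i(0)=\Pi$ and $\mathbb E[R_i(s)\mid\mathcal F_{s-1}]\le R_i(s-1)$. At each such step, with $d_s=\mathbb E[\Delta_s\mid\mathcal F_{s-1}]$,
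$$\mathbb E[\Delta_s\Delta_s^*\mid\mathcal F_{s-1}]\le\beta\Gamma R_i(s-1),\qquad d_sd_s^*\le\beta\delta_s^2R_i(s-1). \tag{8}$$
Here $\delta_s=\rho_{it}\chi_{it}$ at the step of $A_{it}$, and $\delta_s=0$ at the step of $L_{it}$.

*Proof.* Suppress $i$ and fix $\varphi\in\mathcal H_0$. In (3), write $\hat\nu=\nu+(\hat\nu-\nu)$ and sum the second part by parts. Since $\hat\nu^v_{|v|}=\nu^v_{|v|}$ and $P^v(\varphi_v)=0$, equation (6) gives
$$z(\hat\mu)=\mathbf 1+\sum_{t=0}^T\xi_t+\sum_{t=1}^T\zeta_t,$$
where
$$\langle\xi_t,\varphi\rangle=w_t\sum_{v\succeq\bar A_t}(\nu_t^v-\nu_{t-1}^v)(\varphi_v),$$
$$\langle\zeta_t,\varphi\rangle=\sum_{v\succ\bar A_{t-1}}\{w_{t-1}-w_tI(v\succeq\bar A_t)\}\,(\hat\nu^v_{t-1}-\nu^v_{t-1})(\varphi_v).$$
Take $\Delta_s=\xi_t$ at the step of $L_t$, and $\Delta_s=\zeta_t$ at the step of $A_t$.

Let $u$ be the patient's treatment sequence recorded by step $s$. Let $L_t$ be her last recorded covariate, with $t=-1$ if there is none. Define
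$$\langle\varphi,R(s)\varphi\rangle=\sum_{v\succeq u}\nu_t^v(\varphi_v^2).$$
This starts at $\|\varphi\|^2$. A treatment step removes nonnegative terms. A covariate step preserves the conditional mean, by (1).

At a covariate step, $\langle\xi_t,\varphi\rangle$ is $w_t$ times the conditionally centered version of $\sum_{v\succeq\bar A_t}\nu_t^v(\varphi_v)$. Its conditional mean is zero. By the Cauchy–Schwarz and Jensen inequalities, its conditional variance is at most $W^2J\langle\varphi,R(s-1)\varphi\rangle$.

At a treatment step, each coefficient in braces has absolute value at most $W$. Its conditional mean is $w_{t-1}\{1-p_t(a)/\hat p_t(a)\}$, where $a$ is the $t$th entry of $v$. This mean has absolute value at most $W\rho_t$. The other factor is $\mathcal F_{s-1}$-measurable and satisfies
$$|(\hat\nu^v_{t-1}-\nu^v_{t-1})(\varphi_v)|^2\le\chi_t^2\,\nu^v_{t-1}(\varphi_v^2).$$
Applying Cauchy–Schwarz to the sum over $v$ gives
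$$\zeta_t\zeta_t^*\le\beta\chi_t^2R(s-1),\qquad d_sd_s^*\le\beta\rho_t^2\chi_t^2R(s-1). \tag{9}$$
This proves (8). ∎

The next lemma handles the dependence between blocks.

**Lemma 3.** Let $k=\lfloor n/(rm)\rfloor\ge1$. Fix $M$ disjoint blocks of $k$ patients, and let $z_j=z(\bar\mu_j)$. For every $F\in\mathcal H^{\otimes M}$ and $\varepsilon\ge0$,
$$\mathbb E\big[\langle F,z_1\otimes\dots\otimes z_M\rangle^2I(\mathcal E_n\le\varepsilon)\big]\le e^r\sum_U\eta_r^{|U|}\|F_U\|^2 .$$

*Proof.* It suffices to treat $\varepsilon>0$ and then let $\varepsilon\downarrow0$. Set
$$\theta=2m\varepsilon^2,\qquad \lambda_s=\frac{\delta_s^2}{k\theta},\qquad c=\beta\Big(\frac\theta k+\frac\Gamma{k^2}\Big).$$
Each $\lambda_s$ is $\mathcal F_{s-1}$-measurable. Let $y_j(s)$ be $\mathbf 1$ plus $1/k$ times the sum of the increments recorded in block $j$ by step $s$. Let $q_i(s)$ be the number of steps that patient $i$ has left. Define the positive semidefinite operator
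$$\Theta_j(s)=y_j(s)y_j(s)^*+c\sum_{i\text{ in block }j}q_i(s)R_i(s).$$
At the last step, $\Theta_j=z_jz_j^*$. Since $k\ge n/(2rm)$,
$$\Theta_j(0)=\mathbf 1\mathbf 1^*+ck(2T+1)\Pi\le\mathbf 1\mathbf 1^*+\eta_r\Pi. \tag{10}$$

Suppose that step $s$ belongs to patient $i$ in block $j$, and write $y=y_j(s-1)$. If $\delta_s>0$, then by (8),
$$\frac{yd_s^*+d_sy^*}{k}\le\lambda_syy^*+\frac{d_sd_s^*}{\lambda_sk^2}\le\lambda_syy^*+\frac{\beta\theta}{k}R_i(s-1).$$
The outer inequality also holds if $\delta_s=0$, because then $d_s=0$. Using (8) again,
$$\mathbb E[y_j(s)y_j(s)^*\mid\mathcal F_{s-1}]\le(1+\lambda_s)yy^*+cR_i(s-1).$$
At this step $q_i$ falls by one, and $R_i$ does not increase in conditional mean. The second part of $\Theta_j$ therefore falls in conditional mean by at least $cR_i(s-1)$. Hence
$$\mathbb E[\Theta_j(s)\mid\mathcal F_{s-1}]\le(1+\lambda_s)\Theta_j(s-1). \tag{11}$$

The operators of all other blocks are unchanged at step $s$. They are $\mathcal F_{s-1}$-measurable and positive semidefinite, so taking tensor products with them preserves (11). Thus
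$$N_s=\big\langle F,\{\Theta_1(s)\otimes\dots\otimes\Theta_M(s)\}F\big\rangle\ge0$$
satisfies $\mathbb E[N_s\mid\mathcal F_{s-1}]\le(1+\lambda_s)N_{s-1}$. This also holds at steps outside the blocks, where $N_s$ is unchanged. It follows that $N_s\exp(-\sum_{u\le s}\lambda_u)$ is a nonnegative supermartingale.

By (10), $N_0\le\sum_U\eta_r^{|U|}\|F_U\|^2$. The final value of $N_s$ is $\langle F,z_1\otimes\dots\otimes z_M\rangle^2$. On $\{\mathcal E_n\le\varepsilon\}$,
$$\sum_s\lambda_s=\frac{n\mathcal E_n^2}{k\theta}\le\frac n{2mk}\le r.$$
The claim follows. ∎

**Proof of Theorem 1.** The condition $\eta_1\le1$ implies $m\le n$. Apply Lemma 3 with $r=1$ to the tensor of Lemma 1. Since $F_\emptyset=0$ and $\eta_1\le1$, the bound is at most $e\eta_1\|F\|^2\le e\eta_1\sigma^2$. ∎

**Proof of Proposition 2.** If $\sigma=0$, Lemma 1 shows that every batch estimate equals $\psi$. Otherwise, fix $h=\lceil r/2\rceil$ batches and apply Lemma 3 to $F^{\otimes h}$. Its nonzero components have $|U|\ge h$, so
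$$\mathbb E\Big[\prod_{b}(\hat\psi_b-\psi)^2\,I(\mathcal E_n\le\varepsilon)\Big]\le e^r(\eta_r\sigma^2)^h,$$
where the product is over the chosen batches.

If the median has error above $15\sigma\sqrt{\eta_r}$, then so do at least $h$ batches. Markov's inequality and a union bound over sets of batches bound the stated probability by $2^re^r15^{-2h}\le e^{-r}$. A union bound over $\mathcal G$ gives simultaneous error bounds, and the regret is at most twice the largest error. ∎

## A.3 The lower bound

**Proof of Theorem 2.** If $2Y-1$ has mean $u$ under treatment, then $\psi=\pi(u)$, where $\pi(u)=\mathbb P\{\mathrm{Bin}(\kappa,(1+u)/2)>\kappa/2\}$. We have
$$\pi'(u)=\frac{\kappa}{2^\kappa}\binom{\kappa-1}{(\kappa-1)/2}(1-u^2)^{(\kappa-1)/2}.$$
This is nonnegative, and is at least a constant times $\sqrt\kappa$ when $u^2\le1/\kappa$. Therefore, for a universal $c_0>0$,
$$\pi(u)-\pi(0)\ge c_0\min(1,u\sqrt\kappa),\qquad 0\le u\le1. \tag{12}$$

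Under the null law, let $L_0$ be uniform on $\{1,\dots,N\}$, and let $A$ and $Y$ be independent fair coins. Under every law below, $Y$ is a fair coin in the absence of treatment.

First change only the mean of $2Y-1$ under treatment, to $u=1/(2\sqrt n)$. Then $\mathcal E_n=0$ and $\chi_{i1}^2=u^2/(1-u^2)\le1$. The Kullback–Leibler divergence of the sample from the null is at most $nu^2/2=1/8$, so the total variation distance is at most $1/4$. The two-point bound and (12) give risk at least a constant times $\min(1,\kappa/n)$.

For the second term we use a random-sign mixture, as in Robins et al. (2009) and Balakrishnan et al. (2023). Let $\varepsilon>0$ and $u=\min(\varepsilon/2,1/16)^{1/2}$. Draw independent uniform signs $s_1,\dots,s_N$, and set
$$\mathbb P(A=1\mid L_0=l)=\frac{1+us_l}2,\qquad \mathbb E[2Y-1\mid L_0=l,A=1]=u^2-us_l .$$
Then $\rho_{i1}=u$ and $\chi_{i1}\le2u\le1$, so $\mathcal E_n\le2u^2\le\varepsilon$.

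After averaging over $s_l$, the pair $(A,Y)$ has its null law, because $\mathbb E[(1+us_l)(u^2-us_l)]=0$. The mixture and the null thus agree on samples with distinct baseline values. Their total variation distance is at most $n^2/N$.

As $N\to\infty$, this distance tends to zero, while $\psi$ tends to $\pi(u^2)$ in probability over the signs. Any estimator gives a test between the null and the mixture, by thresholding halfway between $\pi(0)$ and $\pi(u^2)$. For large $N$, the two error probabilities of every test sum to nearly one. By (12), the risk is therefore at least a constant times $\min(1,\kappa\varepsilon^2)$. Taking the larger of the two bounds completes the proof. ∎

## A.4 Asymptotic linearity

**Proof of Theorem 3.** For large $n$ we may take $\Gamma=1$. Choose constants $\varepsilon=o(n^{-1/2})$ with $\mathbb P(\mathcal E_n>\varepsilon)\to0$. Then $\eta_1=O(m/n)$. By symmetry, all first-order components of $F$ are given by the same $\varphi\in\mathcal H_0$, and $m\|\varphi\|^2\le\sigma^2$.

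Apply Lemma 3 to $\sum_{|U|\ge2}F_U$. On $\{\mathcal E_n\le\varepsilon\}$, this part of $\hat\psi-\psi$ has second moment at most $e\eta_1^2\sigma^2=o(m\sigma^2/n)$.

With $k=\lfloor n/m\rfloor$, the first-order part is $k^{-1}\sum_s\langle\Delta_s,\varphi\rangle$, summed over steps in the blocks. Note that $\mathbb E\langle\varphi,R_i(s)\varphi\rangle\le\|\varphi\|^2$. By (9), the centered treatment increments contribute a martingale with variance
$$o(1)\,\frac{n\|\varphi\|^2}{k^2}=o(m\sigma^2/n).$$
By (9) and Cauchy–Schwarz, their conditional means contribute at most
$$\frac{\sqrt{\beta n}\,\mathcal E_n}{k}\Big\{\sum_s\langle\varphi,R_{i(s)}(s-1)\varphi\rangle\Big\}^{1/2}=o_{\mathbb P}\Big(\frac{\sqrt n\|\varphi\|}k\Big)=o_{\mathbb P}\big(\sigma\sqrt{m/n}\big),$$
where $i(s)$ is the owner of step $s$.

The covariate increments contribute the average of $D_i$ over the $mk$ patients in the blocks. The $D_{it}$ are martingale differences with second moments $O(m\sigma^2)$, and $mk/n\to1$. This average may therefore be replaced by the average over all patients, which proves (5).

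For part 1, use the following martingale central limit theorem (Hall and Heyde, 1980, Chapter 3). If a martingale difference array is bounded by constants tending to zero, and its conditional variances sum to one in the limit in probability, then its row sums converge to $N(0,1)$. It applies to $D_{it}/(\tau_n\sqrt n)$, because $|D_{it}|\le2mWJ\max_v\|\varphi_v\|_\infty$. Different batches have increments at different steps. Applying the theorem to linear combinations therefore gives independent normal limits, and justifies the stated $t$ interval.

For part 2, the differential of $\Psi(P,\dots,P)$ in a direction $\dot P$ is $m\sum_v\dot P^v(\varphi_v)$. This is the differential of a sum of static-regime means. Their efficient influence functions are the usual weighted sums of regression increments (Bang and Robins, 2005), and add up to $D_i$ with $p$ in place of $\hat p$. That replacement changes each weight by a uniform factor $1+o(1)$. It therefore changes $n^{-1/2}\sum_iD_i$ by a martingale with variance $o(m\sigma^2)$. ∎

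## A.5 Inference without working laws

**Proof of Theorem 4.** Let $\hat{\mathbb P}$ be the law obtained by replacing every $p_{it}$ with $\hat p_{it}$. We first work under $\hat{\mathbb P}$. We construct importance weights on subsets of patients that have the correct means and always sum to one. The coordinatewise construction is modelled on the inductive proof of the Sauer–Shelah lemma in the form of Pajor (1985).

*Target laws.* Given $S\subseteq\{1,\dots,n\}$, divide $S$ in index order into groups of size $m$. Consider the scheme in which these groups follow $G$ independently, and any remaining members of $S$ follow a fixed admissible sequence. At the step of $A_{it}$ with $i\in S$, let $g_S(a)$ be the probability that this scheme assigns $a$, given the records of $S$ so far. It is known, because both the regime and the data proceed in rounds. Sets $S$ whose records have probability zero under the scheme will have weight zero.

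*Weights.* Let $q_i\in[0,1]$ be patient $i$'s current weight divided by $W$. Put $\pi_q(C)=\prod_{i\in C}q_i\prod_{i\notin C}(1-q_i)$. We maintain weights $\omega(S,C)\ge0$, supported on pairs $S\subseteq C$, with
$$\sum_S\omega(S,C)=\pi_q(C)\quad\text{for every }C. \tag{13}$$
Initially $q_i=1/W$, and $\omega(S,C)=I(S=C)\pi_q(C)$. The weights change only at treatment steps.

Consider the step of $A_{it}$. For each $U$ not containing $i$, write
$$u(S)=\omega(S,U)+\omega(S,U\cup\{i\}),\qquad b=\sum_Su(S),\qquad y=\sum_{S\ni i}u(S).$$
By (13), $y\le q_ib$. After observing $A_{it}=a$, the new value of $q_i$ is
$$q_i'=q_i\,I\{(\bar A_{i,t-1},a)\in\mathcal V\}/\hat p_{it}(a)\le1.$$

For $S\ni i$, set $\omega'(S,U\cup\{i\})=u(S)g_S(a)/\hat p_{it}(a)$. These weights have a total $y_a$ satisfying
$$y_a\le q_i'b,\qquad \sum_a\hat p_{it}(a)y_a=y.$$
Among the sets $S\not\ni i$, distribute mass $q_i'b-y_a$ at $C=U\cup\{i\}$, and mass $(1-q_i')b$ at $C=U$, both in proportion to $u(S)$.

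If those $u(S)$ all vanish, then $y=b$. Since $y_a\le b$ has mean $y$, it follows that $y_a=q_i'b=b$, so no mass remains to be distributed. In all cases (13) is preserved.

*Selection.* Put $\omega(S)=\sum_C\omega(S,C)$. By (13), these weights sum to one. If $i\in S$, the step multiplies $\omega(S)$ by $g_S(A_{it})/\hat p_{it}(A_{it})$. If $i\notin S$, it multiplies each nonzero $u(S)$ by $(b-y_a)/(b-y)$, which has conditional mean one.

For fixed $S$ with positive initial weight, $\omega(S)$ divided by its initial value is thus a likelihood ratio process. Under the law that it defines, the covariates retain the kernels (1) and the members of $S$ receive treatments according to $g_S$.

At the end, draw $S$ with probability $\omega(S)$. Its marginal law is the initial one, so $|S|\sim\mathrm{Bin}(n,1/W)$. Given $S$, its complete groups are independent clusters following $G$.

*Error.* Let $N=\lfloor n/(2mW)\rfloor\ge n/(4mW)$. Let $\check\psi$ be the average of $f$ over the first $N$ groups, or $1/2$ if there are fewer. By Chernoff's bound, the latter event has probability at most $e^{-n/(8W)}\le e^{-N/4}$, and on it the squared error is at most $1/4$. Given that there are $N$ groups, Hoeffding's inequality bounds the probability that $N(\check\psi-\psi)^2>x$ by $2e^{-2x}$. Hence
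$$\hat{\mathbb E}\exp\{N(\check\psi-\psi)^2\}\le1+3=4.$$

Finally, use the variational inequality $\mathbb EZ\le\mathrm{KL}(\mathbb P\|\hat{\mathbb P})+\log\hat{\mathbb E}e^Z$ with $Z=N(\check\psi-\psi)^2$. The same selection rule is used under both laws. By the chain rule, the divergence equals $\sum_{i,t}\mathbb E\,\mathrm{KL}(p_{it}\|\hat p_{it})$. ∎

## A.6 Priority rules

**Proof of Proposition 3.** We compare the rule with a population cutoff rule, as is usual in fluid approximations of index policies (Weber and Weiss, 1990).

Give each patient an independent uniform tie-breaker at each time, and order the pairs of score and tie-breaker lexicographically. Recursively choose cutoffs so that the individualized rule that treats eligible patients above the cutoff has treatment probability
$$\pi_t=\min\{\kappa_t,\mathbb P(\text{eligible at time }t)\}.$$
Let $\psi_*$ be its mean outcome.

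Run both rules on the same $m$ patients with the same tie-breakers. The cutoff rule treats $b_t\sim\mathrm{Bin}(m,\pi_t)$ patients at time $t$. Applied to that same list of scores, the priority rule would change at most $|b_t-m\pi_t|+1$ decisions. Also, changing one patient's score changes the priority rule's decision for at most one other patient.

Let $N_t$ count the patients whose treatment sequences differ by time $t$. Then $N_0=0$ and
$$N_t\le2N_{t-1}+|b_t-m\pi_t|+1.$$
It follows that $\|N_T\|_2\le(2^T-1)(\sqrt m/2+1)$. Outcomes under the cutoff rule are iid, so
$$\|f-\psi_*\|_2\le\frac{\|N_T\|_2}m+\frac1{2\sqrt m}\le\frac{2^{T+1}}{\sqrt m}.$$
Thus $\psi_\infty=\psi_*$, and both $\sigma$ and $|\psi_m-\psi_\infty|$ are at most $2^{T+1}/\sqrt m$.

Put $m'=\min(m,\lfloor1/\gamma\rfloor)$. Theorem 1 bounds the restricted squared error for $\psi_{m'}$ by $e\,4^{T+1}\gamma$. If $m'<m$, then $m'\ge1/(2\gamma)$, so $(\psi_m-\psi_{m'})^2\le8\cdot4^{T+1}\gamma$. Twice the sum of these two bounds is at most $88\cdot4^T\gamma$.

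For computation, let $c_t$ be the lowest score treated at time $t$, with $c_t=\infty$ if nobody is treated. Split the sum (2) according to $(c_1,\dots,c_T)$. Given these cutoffs, $g$ is a product of patient-specific indicators and a function of four counts at each time: the numbers eligible, above the cutoff, tied and treated, and tied and untreated. The indicators require treated patients to be at or above the cutoff, and untreated patients to be at or below it. The counts determine whether the budget and cutoff are met, and give the probability of the lottery result.

Sum over one patient at a time. For each value of the $4T$ counts, store the total signed weight and the total signed weight multiplied by the sum of outcomes. There are at most $(m'+1)^{4T}$ values of the counts, and polynomially many cutoff vectors for fixed $T$. This evaluates (4) exactly. ∎
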